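\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\mass}{{\bf M}}
\newcommand{\fl}{{\mathscr F}}
\newcommand{\pol}{{\mathscr P}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\res}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Slices of flat chains and the approximation property]
{Slices of flat chains in Banach spaces and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the Banach spaces in which a
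flat chain can be recovered from its slices. In $\R^N$ this is always
possible: by a theorem of White \cite{white}, a flat chain with
coefficients in a complete normed Abelian group vanishes as soon as
almost all of its $0$-dimensional slices vanish. White derives his
rectifiability and closure theorems from this slicing theorem. For real
coefficients it amounts to saying that a limit of polyhedral chains
\cite{whitney,fleming} is determined by its action on Lipschitz forms,
that is, by the functional it induces in the sense of Ambrosio and
Kirchheim \cite{ak}. We prove that this fails in infinite dimensions,
already for real $2$-chains of finite mass in a uniformly convex space.
We also prove that the slicing theorem holds for all coefficient groups
exactly in the spaces with Grothendieck's approximation property.

Some notation is needed to state the results; details are given in
Section~\ref{s2}. Let $X$ be a real Banach space, $E\subset X$ a closed
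convex set and $G$ a complete normed Abelian group. We write
$\pol_k(E;G)$ for the group of polyhedral $k$-chains in $E$, $\mass$ for
their mass and
$$
\fl(P):=\inf\left\{\mass(R)+\mass(S):\ P=R+\partial S,\ \
R\in\pol_k(E;G),\ S\in\pol_{k+1}(E;G)\right\}.
$$
The completion of $\pol_k(E;G)$ with respect to $\fl$ is the group
$\fl_k(E;G)$ of \emph{flat chains}. For $E=X$ these are the chains
studied by Adams \cite{adams}. A flat chain has \emph{finite mass} if it
is the limit of polyhedral chains with equibounded masses.

If $k\geq1$, $T\in\fl_k(E;G)$ and $\pi:E\to\R^k$ is Lipschitz, the slice
$\langle T,\pi,y\rangle\in\fl_0(E;G)$ is defined for a.e.\ $y\in\R^k$.
We say that $T$ has \emph{null slices} if, for every Lipschitz $\pi$,
$$
\langle T,\pi,y\rangle=0\qquad\text{for a.e.\ $y\in\R^k$,}
$$
and that it has \emph{null linear slices} if this holds for every bounded
linear $\pi:X\to\R^k$. When $G=\R$, integration of the forms
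$f\,d\pi_1\wedge\dots\wedge d\pi_k$ over polyhedral chains extends by
continuity to a functional $T(f\,d\pi)$. This functional is zero if and
only if $T$ has null slices.

The existing infinite-dimensional versions of White's theorem for
general chains of finite mass rely on finite-dimensional approximations
of the identity with uniformly bounded Lipschitz constants. De Pauw and
Hardt \cite{dph} treat metric spaces through an isometric embedding into
$\ell_\infty$, where such approximations are available; see also
\cite{depauw}, where the metric approximation property is assumed.
Ambrosio and Wenger \cite{aw} consider currents modulo $p$ in a compact
convex set. They prove the slicing theorem for chains with finite mass
and finite boundary mass, and then for all chains of finite mass in a
Lipschitz retract of a space admitting approximations as above. They ask
whether this assumption can be dropped. By \cite{gk}, it forces the
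ambient space to have the \emph{bounded} approximation property. To our
knowledge it was not known, for any coefficient group, whether some
assumption on the space is really necessary.

Recall that $X$ has the \emph{approximation property} if for every compact
$K\subset X$ and every $\delta>0$ there is a bounded linear operator
$L:X\to X$ of finite rank with $\|Lx-x\|\leq\delta$ on $K$. No bound on
$\|L\|$ is required. This is strictly weaker than the bounded
approximation property \cite{fj}, and it fails in some spaces
\cite{enflo}. Our main result is the following.

\begin{theorem}[Slicing theorem and approximation property]\label{tmain}
For a Banach space $X$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $X$ has the approximation property.
\item[(ii)] For every complete normed Abelian group $G$ and every
$k\geq1$, each $T\in\fl_k(X;G)$ with null linear slices is zero.
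\item[(iii)] Each $T\in\fl_1(X;X^*)$ with finite mass and null slices is
zero.
\end{itemize}
\end{theorem}

No mass bound is needed in (ii). The coefficient group in (iii) is
infinite-dimensional, but the next result shows that the slicing theorem
also fails for real chains.

\begin{theorem}[Real chains with null slices]\label{treal}
Let $Y$ be a Banach space without the approximation property, $k\geq2$,
and $X=Y\oplus Y^*\oplus W$, where $W$ is a Banach space of dimension at
least $k-2$. Then there are a compact convex set $E\subset X$ and a chain
$T\in\fl_k(E;\R)$ of finite mass such that $T$ and $\partial T$ have null
slices, while
$$
T\neq0\ \text{ in }\fl_k(X;\R),\qquad
\partial T\neq0\ \text{ in }\fl_{k-1}(X;\R).
$$
\end{theorem}

By Davie's theorem \cite{davie} one can take for $Y$ a subspace of
$\ell_p$, $2<p<\infty$. The $\ell_2$-sum $X_0:=Y\oplus Y^*\oplus\ell_2$ is
then a separable uniformly convex space which works for all $k$.

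The comparison between flat chains and metric currents is usually
discussed as a question of surjectivity. This is the flat chain
conjecture of \cite{ak}, recently disproved in $\R^N$ by Alberti,
Bellettini, Marchese and Tak\'a\v c. We refer to \cite{bdp} for an account,
and for a description of the image in terms of projective tensor
products. Our results concern injectivity.

\begin{corollary}\label{ccurrents}
Let $k\geq1$.
\begin{itemize}
\item[(a)] The map sending $T\in\fl_k(X;\R)$ to the functional
$T(f\,d\pi)$ is injective if $X$ has the approximation property. It is
not injective for $X=X_0$.
\item[(b)] For every linear isometric embedding $\iota:X_0\to C([0,1])$,
the map $\iota_\sharp:\fl_k(X_0;\R)\to\fl_k(C([0,1]);\R)$ is not injective.
\item[(c)] A reflexive space $Y$ has the approximation property if and
only if every real flat $2$-chain of finite mass in $Y\oplus Y^*$ with
null slices is zero.
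\end{itemize}
\end{corollary}

By (b), completing the polyhedral chains inside a Banach space and
completing them inside a larger space give different theories.

The boundary of the chain in Theorem~\ref{treal} necessarily has infinite
mass. Indeed, a bound on the boundary restores the slicing theorem in
every space and for every group.

\begin{theorem}[Finite boundary mass]\label{tnormal}
Let $E$ be a compact convex subset of a Banach space, $G$ a complete
normed Abelian group and $k\geq1$. If $T\in\fl_k(E;G)$ has null linear
slices, and both $T$ and $\partial T$ have finite mass, then $T=0$.
\end{theorem}

From this we obtain a counterpart of Theorem~\ref{tmain} in which the
coefficients are fixed and the space varies. For $G=\R$ it shows that the
condition $k\geq2$ in Theorem~\ref{treal} cannot be removed.

\begin{corollary}\label{ccoeff}
A Banach space $G$ has the approximation property if and only if, for
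every compact convex subset $E$ of a Banach space, each $T\in\fl_1(E;G)$
with finite mass and null slices is zero.
\end{corollary}

Our examples use multiplication of the coefficients by real numbers, so
they do not decide the question of \cite{aw} on chains modulo $p$. We also
do not know whether every space without the approximation property
carries a nonzero \emph{real} chain with null slices.

The paper is organized as follows. Section~\ref{s2} collects the
operations on flat chains and the quoted results that we use. In
Section~\ref{s3} we show that the push-forward of a fixed flat chain is
continuous with respect to uniform convergence of linear operators on
compact sets, with no bound on their norms; this gives
(i)$\Rightarrow$(ii). In Section~\ref{s4} we spread a nonzero tensor,
annihilated by all products of linear functionals, over a Hilbert cube.
Lipschitz functions are differentiable almost everywhere on the cube, so
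they do not detect the resulting chain, whereas a constant form does.
Section~\ref{s5} contains the proofs of Theorem~\ref{tnormal} and
Corollary~\ref{ccoeff}. Two integral estimates are proved in the appendix.

\section{Notation and basic facts on flat chains}\label{s2}

The norm of $G$ is denoted by $|\cdot|$. We write $\Lip_b(E)$ for the
bounded Lipschitz functions on $E$ and $\int^*$ for the upper integral.
Constants depending only on $k$ are denoted by $c_k$.

\subsection{Mass and flat norm}
For a simple $k$-vector $\xi$ of $X$ we set
$$
\|\xi\|:=\min\left\{\|v_1\|\cdots\|v_k\|:\ v_1\wedge\dots\wedge v_k=\xi\right\}.
$$
To an oriented simplex $\sigma=[x_0,\dots,x_k]$ we associate
$$
\xi_\sigma:=\frac1{k!}(x_1-x_0)\wedge\dots\wedge(x_k-x_0),\qquad
\vol(\sigma):=\|\xi_\sigma\|,
$$
with $\vol(\sigma)=1$ if $k=0$. On each $k$-plane $\vol$ is a multiple of
Lebesgue measure. By John's theorem it agrees, up to factors depending
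only on $k$, with Hausdorff measure and with the volume used in
\cite{adams}. The groups of flat chains and the notion of finite mass are
therefore independent of this choice.

A polyhedral chain is a finite sum $P=\sum_ig_i[\sigma_i]$, with the usual
identifications under subdivision and change of orientation; degenerate
simplices count as zero. We have $\mass(P)\leq\sum_i|g_i|\vol(\sigma_i)$,
with equality if the simplices do not overlap. Since
$\fl(\partial P)\leq\fl(P)\leq\mass(P)$, the boundary operator extends to
flat chains.

We say that $P_h\to T$ \emph{rapidly} if $\sum_h\fl(P_h-T)<\infty$. By
decomposing the differences $P_{h+1}-P_h$ of such a sequence, every
$T\in\fl_k(E;G)$ can be written as
\begin{equation}\label{series}
T=\sum_ng_n[\sigma_n]+\partial\sum_ng'_n[\tau_n],\qquad
\sum_n|g_n|\vol(\sigma_n)+\sum_n|g'_n|\vol(\tau_n)<\infty.
\end{equation}
If the vertices of $\sigma'$ are within distance $\delta\leq1$ of the
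corresponding vertices of $\sigma$, then
\begin{equation}\label{prism}
\fl(g[\sigma']-g[\sigma])\leq c(\sigma)\,|g|\,\delta.
\end{equation}
Indeed, every simplex in the standard prism formula has an edge of length
at most $\delta$. If $G$ is a Banach space, so is $\fl_k(E;G)$.

\subsection{Linear push-forward}
A bounded linear map $L:X\to X'$ sends polyhedral chains to polyhedral
chains, commutes with $\partial$, and satisfies
$\fl(L_\sharp P)\leq\max\{1,\|L\|\}^{k+1}\fl(P)$. Hence it induces a
continuous homomorphism $L_\sharp:\fl_k(E;G)\to\fl_k(X';G)$. By this
estimate and \eqref{prism},
\begin{equation}\label{strong}
\sup_j\|L_j\|<\infty,\quad L_j\to L\text{ pointwise on }E
\quad\Longrightarrow\quad L_{j\sharp}T\to L_\sharp T.
\end{equation}

\subsection{Cones}
For $x\in E$ let $x\times Q$ be the cone with vertex $x$ over
$Q\in\pol_k(E;G)$. For $k=0$ let $\chi(Q)\in G$ be the sum of the
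coefficients of $Q$. Since $|\chi(Q)|\leq\fl(Q)$, the map $\chi$ extends
to flat $0$-chains, and $\chi(L_\sharp T)=\chi(T)$. We have
\begin{equation}\label{cone}
Q-\partial(x\times Q)=
\begin{cases}x\times\partial Q&\text{if }k\geq1,\\
\chi(Q)[x]&\text{if }k=0,\end{cases}
\end{equation}
and $\mass(x\times Q)\leq r\mass(Q)$ if $Q$ lies in the closed ball with
centre $x$ and radius $r$. If $E$ is bounded, the identity
$x\times(R+\partial S)=x\times R+S-\partial(x\times S)$ gives
\begin{equation}\label{coneflat}
\fl(x\times Q)\leq(1+\diam E)\,\fl(Q).
\end{equation}

\subsection{Slices}
Let $k\geq1$, let $\pi:E\to\R^k$ be Lipschitz and let $\sigma\subset E$ be
an oriented $k$-simplex. For a.e.\ $y$ the set $\sigma\cap\pi^{-1}(y)$ is
finite, and $\pi|_\sigma$ has a nonzero Jacobian $J(x)$ at each of its
points. We set
$$
\langle g[\sigma],\pi,y\rangle:=
\sum_{x\in\sigma\cap\pi^{-1}(y)}{\rm sign}\,J(x)\;g[x]
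$$
and extend the definition to $\pol_k(E;G)$ by additivity. By
Lemma~\ref{lappslice},
\begin{equation}\label{slice}
\begin{split}
\int^*\mass(\langle P,\pi,y\rangle)\,dy&\leq c_k\Lip(\pi)^k\,\mass(P),\\
\int^*\fl(\langle P,\pi,y\rangle)\,dy&\leq c_k\Lip(\pi)^k\,\fl(P).
\end{split}
\end{equation}
Thus, if $P_h\to T$ rapidly, the limit
$\langle T,\pi,y\rangle:=\lim_h\langle P_h,\pi,y\rangle$ exists for a.e.\
$y$, and up to null sets it does not depend on the sequence. If $T$ has
finite mass then, by Fatou's lemma, so have almost all of these slices.
If $L:X\to X'$ and $p:X'\to\R^k$ are bounded and linear, then
\begin{equation}\label{commute}
\langle L_\sharp T,p,y\rangle=L_\sharp\langle T,p\circ L,y\rangle
\qquad\text{for a.e.\ }y.
\end{equation}
This is clear for a simplex, and follows in general by approximation.

\subsection{Action on Lipschitz forms}
In this subsection $G$ is a Banach space. For $Z=\sum_ig_i[x_i]$ and
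$\varphi\in\Lip_b(E)$ put $Z(\varphi):=\sum_i\varphi(x_i)g_i$. Since
$$
|Z(\varphi)|\leq\max\{\sup|\varphi|,\Lip(\varphi)\}\,\fl(Z),
$$
this pairing extends to $\fl_0(E;G)$. For $T\in\fl_k(E;G)$ and
$f\in\Lip_b(E)$ we define
$$
T(f\,d\pi):=\int_{\R^k}\langle T,\pi,y\rangle(f)\,dy\in G.
$$
By \eqref{slice} this is a bounded linear function of $T$. By the area
formula, it equals $g\int_Qf\,d\pi_1\wedge\dots\wedge d\pi_k$ when
$T=g[Q]$ for an oriented convex polytope $Q$. Stokes' theorem and
continuity give
\begin{equation}\label{stokes}
(\partial T)(f\,d\pi_1\wedge\dots\wedge d\pi_{k-1})
=T(1\,df\wedge d\pi_1\wedge\dots\wedge d\pi_{k-1}),
\end{equation}
where for $k=1$ the left hand side is $(\partial T)(f)$.

Every bounded linear functional $\Phi$ on $\fl_0(E;\R)$ has the form
$Z\mapsto Z(\varphi)$, with $\varphi(x):=\Phi([x])$ bounded and Lipschitz.
So, by the Hahn--Banach theorem,
\begin{equation}\label{separate}
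\text{the functions $\varphi\in\Lip_b(E)$ separate the points of $\fl_0(E;\R)$.}
\end{equation}

\begin{lemma}\label{lforms}
Let $k\geq1$ and $T\in\fl_k(E;G)$. Assume either that $G=\R$, or that $G$
is a Banach space, $E$ is compact and $T$ has finite mass. Then $T$ has
null slices if and only if $T(f\,d\pi)=0$ for all $f$ and $\pi$.
\end{lemma}

\noindent{\sc Proof.} Only the ``if'' part needs a proof. Fix $\pi$ and
put $Z_y:=\langle T,\pi,y\rangle$. For $\varphi\in\Lip_b(E)$ and
$\psi\in\Lip_b(\R^k)$ we have
$$
\int\psi(y)Z_y(\varphi)\,dy=T\bigl(\varphi\,(\psi\circ\pi)\,d\pi\bigr)=0,
$$
because the first equality holds for polyhedral chains and both of its
sides are continuous in $T$. Hence, for each $\varphi$, $Z_y(\varphi)=0$
for a.e.\ $y$.

Let $G=\R$. The chains of a sequence converging rapidly to $T$ lie in a
separable subset of $E$, so almost all $Z_y$ belong to one separable
subspace of $\fl_0(E;\R)$. Countably many functions $\varphi$ separate the
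points of this subspace, and therefore $Z_y=0$ for a.e.\ $y$.

In the second case choose, for each $m\in\N$, a finite Lipschitz partition
of unity $(\rho^m_i)_i$ on $E$, with $\rho_i^m$ supported within distance
$1/m$ of a point $x_i^m\in E$. For a polyhedral $Z=\sum_jg_j[p_j]$,
$$
Z-\sum_iZ(\rho^m_i)[x^m_i]=\partial\sum_{i,j}\rho^m_i(p_j)g_j[x^m_i,p_j],
$$
so the left hand side has flat norm at most $\mass(Z)/m$. For a.e.\ $y$,
the chain $Z_y$ annihilates all the $\rho^m_i$ and is a limit of polyhedral
chains with masses at most some $M_y<\infty$. Passing to the limit we get
$\fl(Z_y)\leq M_y/m$ for all $m$. \qed

\subsection{Quoted results}
We use White's slicing theorem \cite[Theorem~3.2]{white} in the following
form.

\begin{theorem}\label{twhite}
Let $T\in\fl_k(\R^N;G)$, $1\leq k\leq N$. If $\langle T,p,y\rangle=0$ for
a.e.\ $y$, for every coordinate projection $p:\R^N\to\R^k$, then $T=0$.
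\end{theorem}

We also need Grothendieck's criterion \cite{groth}; see
\cite[Theorem~1.e.4]{lt}.

\begin{theorem}\label{tgroth}
If a Banach space $Y$ fails the approximation property, there are
$y_n\in Y$ and $y_n^*\in Y^*$ such that
$$
\sum_n\|y_n\|\,\|y^*_n\|<\infty,\qquad
\sum_ny_n^*(y)\,y_n=0\quad\forall y\in Y,\qquad
\sum_ny^*_n(y_n)=1.
$$
\end{theorem}

By evaluating at the points of $Y$ we see that these sequences also
satisfy
\begin{equation}\label{dualzero}
\sum_n\ell(y_n)\,y_n^*=0\quad\text{in }Y^*,\qquad\forall\ell\in Y^*.
\end{equation}

\section{Spaces with the approximation property}\label{s3}

We first rewrite the vanishing of linear slices in a form which also makes
sense for $k=0$. We call $T\in\fl_k(E;G)$ \emph{invisible} if
$L_\sharp T=0$ for every $N$ and every bounded linear map $L:X\to\R^N$.

\begin{lemma}\label{linvisible}
A chain with null linear slices is invisible.
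\end{lemma}

\noindent{\sc Proof.} If $N<k$ there are no nonzero $k$-chains in $\R^N$.
If $N\geq k$, all coordinate slices of $L_\sharp T$ vanish almost
everywhere by \eqref{commute}, and Theorem~\ref{twhite} applies. \qed

\medskip
The next lemma replaces the uniform bound in \eqref{strong} by uniform
convergence on a compact set depending on the chain. The weights
$\lambda_n$ in the proof are a classical device from the theory of tensor
products \cite{groth}.

\begin{lemma}\label{lcontinuity}
Let $k\geq1$, $T\in\fl_k(X;G)$ and $\eps>0$. There are a compact set
$K\subset X$ and $\delta>0$ such that every bounded linear $L:X\to X$ with
$\|Lx-x\|\leq\delta$ on $K$ satisfies $\fl(L_\sharp T-T)\leq\eps$.
\end{lemma}

\noindent{\sc Proof.} The boundary operator commutes with $L_\sharp$ and
does not increase $\fl$. By \eqref{series} it is therefore enough to treat
a chain $R=\sum_ng_n[\sigma_n]$ of dimension $d\in\{k,k+1\}$, with
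nondegenerate $\sigma_n$ and with $a_n:=|g_n|\vol(\sigma_n)$ summable.

Choose unit vectors $u_n^1,\dots,u_n^d$ with
$\xi_{\sigma_n}=\vol(\sigma_n)\,u_n^1\wedge\dots\wedge u_n^d$, and numbers
$\lambda_n\geq1$ with $\lambda_n\to\infty$ and
$\sum_n\lambda_n^da_n<\infty$. Fix $m$ so that
$$
\sum_{n>m}\bigl(1+(2\lambda_n)^d\bigr)a_n\leq\frac\eps2.
$$
Let $K$ consist of $0$, of all the vectors $u_n^i/\lambda_n$, and of the
vertices of $\sigma_1,\dots,\sigma_m$. This set is compact.

Suppose that $\|Lx-x\|\leq\delta\leq1$ on $K$. Then
$\|Lu_n^i\|\leq1+\lambda_n\leq2\lambda_n$, so
$\vol(L\sigma_n)\leq(2\lambda_n)^d\vol(\sigma_n)$. Since
$L_\sharp R=\sum_ng_n[L\sigma_n]$, we can use \eqref{prism} for $n\leq m$
and the mass for $n>m$ to obtain
$$
\fl(L_\sharp R-R)\leq\delta\sum_{n\leq m}c(\sigma_n)|g_n|+\frac\eps2.
$$
This is at most $\eps$ if $\delta$ is small. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{tmain}, (i)$\Rightarrow$(ii).}
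Let $T$ have null linear slices. Given $\eps>0$, take $K$ and $\delta$ from
Lemma~\ref{lcontinuity}, and a finite rank operator $L$ with
$\|Lx-x\|\leq\delta$ on $K$. Since $L$ factors through some $\R^N$,
Lemma~\ref{linvisible} gives $L_\sharp T=0$. Hence $\fl(T)\leq\eps$. \qed

\medskip
The implication (ii)$\Rightarrow$(iii) is trivial. The remaining one is
proved in the next section.

\section{Construction of chains with null slices}\label{s4}

All our examples come from the following proposition. Step~3 of its proof
uses the classical argument for the differentiability of Lipschitz
functions almost everywhere on a Hilbert cube, see \cite{mank}.

\begin{proposition}\label{pghost}
Let $X$ and $G$ be Banach spaces and $k\geq1$. Let $g_n\in G$ and
$v_n^1,\dots,v_n^k\in X$ satisfy
$\sum_n|g_n|\,\|v_n^1\|\cdots\|v_n^k\|<\infty$ and
\begin{equation}\label{hypa}
\sum_n\det\bigl(\ell_j(v_n^i)\bigr)_{i,j}\;g_n=0
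\qquad\forall\,\ell_1,\dots,\ell_k\in X^*.
\end{equation}
Assume that there is a bounded alternating $k$-linear map
$\alpha:X^k\to G^*$ with
\begin{equation}\label{hypb}
\sum_n\bigl\langle\alpha(v_n^1,\dots,v_n^k),g_n\bigr\rangle=1.
\end{equation}
Then there are a compact convex set $E\subset X$ and a chain
$T\in\fl_k(E;G)$ with finite mass and null slices, such that $T\neq0$ in
$\fl_k(X;G)$ and $\partial T\neq0$ in $\fl_{k-1}(X;G)$.
\end{proposition}

\noindent{\sc Proof.} Terms with linearly dependent $v_n^1,\dots,v_n^k$
contribute to neither sum, and we discard them. After rescaling we can
assume that $\|v_n^i\|=1$ and $M:=\sum_n|g_n|<\infty$.

\smallskip
\noindent{\bf Step 1.} We define $T$. Let
$\Omega:=[0,1]^{\N\times\{1,\dots,k\}}$, endowed with the product $dt$ of
the Lebesgue measures. We call $(t_{n,1},\dots,t_{n,k})$ the $n$-th block of
$t\in\Omega$, and we put
$$
x(t):=\sum_n\sum_{i=1}^k2^{-n}t_{n,i}\,v_n^i,\qquad E:=x(\Omega).
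$$
The map $x$ is continuous and affine, so $E$ is compact and convex. Let
$Q_n(t)\subset E$ be the parallelepiped described by $x$ when the $n$-th
block varies and the other coordinates of $t$ stay fixed. We orient it by
$v_n^1\wedge\dots\wedge v_n^k$. Its volume is at most $2^{-nk}$, so the
polyhedral chain
$$
P_n(t):=2^{nk}g_n[Q_n(t)]
$$
has mass at most $|g_n|$. For fixed $n$ the sets $Q_n(t)$ are translates of
each other, and by \eqref{prism} the map $t\mapsto P_n(t)$ is continuous
with values in the Banach space $\fl_k(E;G)$. We can therefore define
$$
T:=\sum_n\int_\Omega P_n(t)\,dt,
$$
an absolutely convergent series of Bochner integrals. The $n$-th integral
lies in the closure of the convex set of polyhedral chains of mass at most
$|g_n|$. Hence $T$ is a limit of polyhedral chains in $E$ of mass at most
$M$.

\smallskip
\noindent{\bf Step 2.} We prove that $T$ and $\partial T$ are nonzero in
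$X$. We regard $\alpha$ as a constant $G^*$-valued $k$-form and set
$$
A\Bigl(\sum_ig_i[\sigma_i]\Bigr):=\sum_i\langle\alpha(\xi_{\sigma_i}),g_i\rangle.
$$
Then $|A(P)|\leq\|\alpha\|\mass(P)$, and $A(\partial S)=0$ by Stokes'
theorem. So $A$ extends to a bounded linear functional on $\fl_k(X;G)$.
Since $A(P_n(t))=\langle\alpha(v_n^1,\dots,v_n^k),g_n\rangle$ for all $t$,
assumption \eqref{hypb} gives $A(T)=1$.

Let $\theta:X\to[0,1]$ be a Lipschitz function, equal to $1$ on $E$ and to
$0$ outside a ball $\{\|x\|\leq r\}$. Consider the $(k-1)$-form
$$
\beta(x):=\frac1k\,\theta(x)\,\alpha(x,\cdot,\dots,\cdot),
$$
and let $B(P)$ be its integral over $P\in\pol_{k-1}(X;G)$, paired with the
coefficients. We have $|B(P)|\leq r\|\alpha\|\mass(P)$. On any $k$-simplex
$d\beta$ exists almost everywhere and has norm at most
$(1+r\Lip(\theta))\|\alpha\|$. By Stokes' theorem,
$|B(\partial S)|\leq(1+r\Lip(\theta))\|\alpha\|\mass(S)$. So $B$ extends to
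a bounded linear functional on $\fl_{k-1}(X;G)$. On simplices contained in
$E$ we have $d\beta=\alpha$, hence $B(\partial S)=A(S)$ for
$S\in\pol_k(E;G)$. In the limit we get $B(\partial T)=A(T)=1$.

\smallskip
\noindent{\bf Step 3.} We prove that $T$ has null slices. Let
$f\in\Lip_b(E)$, let $\pi:E\to\R^k$ be Lipschitz, and put
$\tilde\pi(t):=\pi(x(t))$. For each $m$, the map $\tilde\pi$ is a Lipschitz
function of the first $m$ blocks. By the theorems of Rademacher and
Fubini, almost every $t\in\Omega$ has the following property: all its
coordinates are in $(0,1)$ and, for every $m$, $\tilde\pi$ is
differentiable at $t$ with respect to the first $m$ blocks.

Fix such a $t$. For any finitely supported family of real numbers
$(a_{n,i})$, differentiation in the direction $(2^na_{n,i})$ gives
$$
\Bigl|\sum_{n,i}a_{n,i}\,2^n\frac{\partial\tilde\pi_j}{\partial t_{n,i}}(t)\Bigr|
\leq\Lip(\pi)\,\Bigl\|\sum_{n,i}a_{n,i}v_n^i\Bigr\|,\qquad j=1,\dots,k.
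$$
By the Hahn--Banach theorem there are $\ell_1^t,\dots,\ell_k^t\in X^*$, of
norm at most $\Lip(\pi)$, such that
$$
\ell^t_j(v_n^i)=2^n\frac{\partial\tilde\pi_j}{\partial t_{n,i}}(t)
\qquad\text{for all $n$, $i$, $j$.}
$$
These numbers are measurable functions of $t$. Parametrizing $Q_n(t)$ by
the $n$-th block and using Fubini's theorem, we find
\begin{align*}
\int_\Omega P_n(t)(f\,d\pi)\,dt
&=2^{nk}g_n\int_\Omega f(x(t))
\det\Bigl(\frac{\partial\tilde\pi_j}{\partial t_{n,i}}(t)\Bigr)_{i,j}\,dt\\
&=\int_\Omega f(x(t))\det\bigl(\ell_j^t(v_n^i)\bigr)_{i,j}\,g_n\,dt.
\end{align*}
The last integrand has norm at most $k!\,\Lip(\pi)^k\sup|f|\,|g_n|$. We can
therefore sum under the integral sign, and \eqref{hypa} yields
$$
T(f\,d\pi)=\int_\Omega f(x(t))\sum_n\det\bigl(\ell_j^t(v_n^i)\bigr)_{i,j}\,g_n\,dt=0.
$$
By Lemma~\ref{lforms}, $T$ has null slices. \qed

\medskip
The image of $T$ in $\fl_k(X;G)$ also has finite mass and null slices,
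because its slices are the images of the slices of $T$.

\medskip
\noindent{\bf Proof of Theorem~\ref{tmain}, (iii)$\Rightarrow$(i).}
Suppose that $X$ fails the approximation property, and take $y_n$, $y_n^*$
from Theorem~\ref{tgroth} with $Y=X$. We apply Proposition~\ref{pghost}
with $k=1$, $G=X^*$, $v_n^1=y_n$, $g_n=y_n^*$, and with the canonical
embedding $\alpha:X\to X^{**}$. Condition \eqref{hypa} is \eqref{dualzero},
and \eqref{hypb} reads $\sum_ny_n^*(y_n)=1$. So (iii) fails. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{treal}.}
Take $y_n$, $y_n^*$ from Theorem~\ref{tgroth}, and regard $Y$, $Y^*$, $W$ as
subspaces of $X$. Fix linearly independent $w_3,\dots,w_k\in W$ and
biorthogonal functionals $w_3^*,\dots,w_k^*\in X^*$ vanishing on
$Y\oplus Y^*$. We apply Proposition~\ref{pghost} with $G=\R$, $g_n=1$ and
$$
(v_n^1,\dots,v_n^k):=(y_n,y_n^*,w_3,\dots,w_k).
$$
For $\ell,\ell'\in X^*$, formula \eqref{dualzero} gives
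$$
\sum_n\ell(y_n)\,\ell'(y_n^*)=\ell'\Bigl(\sum_n\ell(y_n)\,y_n^*\Bigr)=0.
$$
The determinant in \eqref{hypa} is a linear combination of the products
$\ell_a(y_n)\ell_b(y_n^*)$, with coefficients independent of $n$. Hence
\eqref{hypa} holds. Let
$$
\omega\bigl((y,y^*,w),(z,z^*,w')\bigr):=z^*(y)-y^*(z),\qquad
\alpha:=\omega\wedge w_3^*\wedge\dots\wedge w_k^*.
$$
Then $\alpha(v_n^1,\dots,v_n^k)=y_n^*(y_n)$, which gives \eqref{hypb}.

The resulting chain $T$ has finite mass and null slices, and both $T$ and
$\partial T$ are nonzero in $X$. By \eqref{stokes}, $\partial T$ vanishes on
all Lipschitz forms. As $G=\R$, Lemma~\ref{lforms} shows that $\partial T$
has null slices as well. \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{ccurrents}.}
The first part of (a) follows from Lemma~\ref{lforms} and
Theorem~\ref{tmain}. By Theorem~\ref{treal}, for every $k\geq1$ there is a
nonzero $S\in\fl_k(X_0;\R)$ with null slices; for $k=1$ we take the boundary
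of the $2$-chain. This proves the second part of (a).

By \eqref{commute}, $\iota_\sharp S$ has null linear slices. Since
$C([0,1])$ has the approximation property, Theorem~\ref{tmain} gives
$\iota_\sharp S=0$, which proves (b).

If $Y$ is reflexive and has the approximation property, then $Y^*$ has it
too \cite[Theorem~1.e.7]{lt}, and so does $Y\oplus Y^*$. Thus (c) follows
from Theorem~\ref{tmain} and from Theorem~\ref{treal} with $W=\{0\}$. \qed

\section{Chains with finite boundary mass}\label{s5}

In this section $E$ is compact. We cut the chain into small pieces, show
that the pieces are cycles, and fill them. This scheme was used by
Ambrosio and Wenger for currents modulo $p$ \cite[Theorem~3.7]{aw}, with
pieces of small mass and an isoperimetric inequality. No such inequality
holds for general $G$, so we use pieces of small diameter and cones.

\medskip
\noindent{\bf Proof of Theorem~\ref{tnormal}.}
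By Lemma~\ref{linvisible} it suffices to prove the following statement, by
induction on $k\geq0$: \emph{if $T\in\fl_k(E;G)$ is invisible and has finite
mass, and if $\partial T$ has finite mass when $k\geq1$, then $T=0$.}

Fix polyhedral chains $P_h\to T$ rapidly, with $\mass(P_h)\leq M$, and fix
$\eps>0$.

\smallskip
\noindent{\bf Step 1.} We define the pieces. The pairs $(x,x')\in E\times E$
with $\|x-x'\|\geq\eps$ form a compact set, and for each of them there is
$\ell\in X^*$ with $\ell(x-x')>1$. Hence there is a bounded linear map
$\Lambda:X\to\R^N$ such that
$$
x,x'\in E,\quad|\Lambda x-\Lambda x'|_\infty\leq1
\quad\Longrightarrow\quad\|x-x'\|<\eps.
$$
For $a\in[0,1]^N$ and $z\in\Z^N$ let
$$
C_z(a):=\Lambda^{-1}\bigl(a+z+[0,1)^N\bigr),\qquad P_{h,z}:=P_h\res C_z(a).
$$
Only finitely many indices $z$, independent of $a$, are relevant. We have
$P_h=\sum_zP_{h,z}$ and $\mass(P_h)=\sum_z\mass(P_{h,z})$. By
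Lemma~\ref{lapprestr}, for a.e.\ $a$ each sequence $(P_{h,z})_h$ converges
to a chain $T_z\in\fl_k(E;G)$.

\smallskip
\noindent{\bf Step 2.} For a.e.\ $a$, all the $T_z$ are invisible. Fix a
bounded linear $L:X\to\R^m$ and put $L':=(L,\Lambda)$. Since
$L'_\sharp T=0$, we have $\sum_h\fl(L'_\sharp P_h)<\infty$. The chain
$L'_\sharp P_{h,z}$ is the restriction of $L'_\sharp P_h$ to
$\R^m\times(a+z+[0,1)^N)$. By Lemma~\ref{lapprestr} in $\R^{m+N}$, it tends
to $0$ for a.e.\ $a$. Hence $L'_\sharp T_z=0$, and by projecting we get
$L_\sharp T_z=0$.

The exceptional set of $a$ depends on $L$. However, $C(E)$ is separable, so
there is a countable set ${\mathcal D}\subset X^*$ such that each
$\ell\in X^*$ is the uniform limit on $E$ of a bounded sequence in
${\mathcal D}$. For a.e.\ $a$ we have $L_\sharp T_z=0$ for all $L$ with
components in ${\mathcal D}$. By \eqref{strong}, the same then holds for
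all $L$.

\smallskip
\noindent{\bf Step 3.} For a.e.\ $a$ and all $z$, we have $\chi(T_z)=0$ if
$k=0$, and $\partial T_z=0$ if $k\geq1$. The first claim follows from
Step~2 and from $\chi(T_z)=\chi(L_\sharp T_z)$.

Let $k\geq1$, and choose polyhedral chains $Q_h\to\partial T$ rapidly, with
equibounded masses. Write
$$
\partial P_{h,z}=(\partial P_h-Q_h)\res C_z(a)+Q_h\res C_z(a)+D_z(P_h,a),
$$
with $D_z$ as in Lemma~\ref{lapprestr}. Since
$\sum_h\fl(\partial P_h-Q_h)<\infty$, that lemma shows that the first term
tends to $0$ for a.e.\ $a$. The second term has equibounded mass. By the
same lemma and Fatou's lemma, $\liminf_h\mass(D_z(P_h,a))<\infty$ for a.e.\
$a$. Hence $\partial T_z$ has finite mass. It is invisible by Step~2, and it
has zero boundary if $k\geq2$. The induction hypothesis gives
$\partial T_z=0$.

\smallskip
\noindent{\bf Step 4.} Fix $a$ for which the previous steps hold, and
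choose a point $x_z$ in each nonempty set $E\cap C_z(a)$. The chain
$P_{h,z}$ lies within distance $\eps$ of $x_z$, so
$$
\sum_z\mass(x_z\times P_{h,z})\leq\eps\sum_z\mass(P_{h,z})\leq\eps M.
$$
If $k\geq1$, formulas \eqref{cone} and \eqref{coneflat} give
$$
\fl(P_h)\leq\eps M+(1+\diam E)\sum_z\fl(\partial P_{h,z}).
$$
If $k=0$, we get instead $\fl(P_h)\leq\eps M+\sum_z|\chi(P_{h,z})|$. In both
cases the finite sum tends to $0$ as $h\to\infty$, by Step~3. Thus
$\fl(T)\leq\eps M$. Since $\eps$ is arbitrary, $T=0$. \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{ccoeff}.}
Let $T\in\fl_1(E;G)$ have finite mass and null slices. If $G=\R$, then
\eqref{stokes} and \eqref{separate} give $\partial T=0$, and
Theorem~\ref{tnormal} gives $T=0$.

Suppose now that $G$ has the approximation property. Bounded operators on
the coefficients act continuously on flat chains, preserve finiteness of
mass and commute with slicing. By the real case, $\gamma T=0$ for all
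$\gamma\in G^*$. Hence $UT=0$ for every finite rank operator $U:G\to G$.

Write $T$ as in \eqref{series}. We list all its terms in a single sequence,
with nonzero coefficients $b_n$ and volumes $s_n$, so that
$\sum_n|b_n|s_n<\infty$. Choose $\lambda_n\geq1$ with $\lambda_n\to\infty$
and $\sum_n\lambda_n|b_n|s_n<\infty$. The vectors $b_n/(\lambda_n|b_n|)$
tend to $0$. So, for any $\delta>0$, some finite rank operator $U$ moves
each of them by at most $\delta$, and
$$
\fl(T)=\fl(UT-T)\leq\sum_n|Ub_n-b_n|s_n\leq\delta\sum_n\lambda_n|b_n|s_n.
$$
It follows that $T=0$.

Conversely, suppose that $G$ fails the approximation property, and take
$y_n\in G$, $y_n^*\in G^*$ from Theorem~\ref{tgroth}. We apply
Proposition~\ref{pghost} with $X=G^*$, $k=1$, $v_n^1=y_n^*$, $g_n=y_n$ and
$\alpha$ the identity. Condition \eqref{hypb} is clear. For $\ell\in G^{**}$
and $\gamma\in G^*$, formula \eqref{dualzero} gives
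$$
\gamma\Bigl(\sum_n\ell(y_n^*)y_n\Bigr)=\ell\Bigl(\sum_n\gamma(y_n)y_n^*\Bigr)=0,
$$
which is \eqref{hypa}. The resulting chain is nonzero in $\fl_1(X;G)$, and
hence in $\fl_1(E;G)$. \qed

\section{Appendix}\label{s6}

We prove here the two integral estimates used above. In both proofs the
affine span of a simplex is given a Euclidean structure which is
equivalent to the norm, with a constant depending only on the dimension of
the simplex.

\begin{lemma}\label{lappslice}
The inequalities \eqref{slice} hold for all $P\in\pol_k(E;G)$, $k\geq1$.
\end{lemma}

\noindent{\sc Proof.} The first inequality is the area formula on each
simplex. For the second one, write $P=R+\partial S$. By additivity it is
enough to prove that
\begin{equation}\label{slicebdry}
\int^*\fl(\langle g\,\partial[\tau],\pi,y\rangle)\,dy
\leq c_k\Lip(\pi)^k|g|\vol(\tau)
\end{equation}
for a $(k+1)$-simplex $\tau\subset E$.

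We regard $[\tau]$ as a Euclidean integral current. By
\cite[4.3.1, 4.3.2, 4.3.6]{federer}, for a.e.\ $y$ its slice $\Gamma_y$ by
$\pi$ is an integral $1$-current in $\tau$, with
$\partial\Gamma_y=(-1)^k\langle\partial[\tau],\pi,y\rangle$, and the
integral of the mass of $\Gamma_y$ is at most $c_k\Lip(\pi)^k\vol(\tau)$. By
\cite[4.2.25]{federer}, $\Gamma_y$ is a sum of loops and of finitely many
arcs, whose lengths add up to its mass. Let $p_i$, $q_i$ be the endpoints of
the arcs. Then
$$
\langle g\,\partial[\tau],\pi,y\rangle=\pm\,\partial\sum_ig[p_i,q_i].
$$
The flat norm of this chain is at most $|g|\sum_i\|q_i-p_i\|$, which is at
most $c_k|g|$ times the mass of $\Gamma_y$. Integration gives
\eqref{slicebdry}. \qed

\begin{lemma}\label{lapprestr}
Let $\Lambda=(\ell_1,\dots,\ell_N):X\to\R^N$ be bounded and linear, let
$z\in\Z^N$, and put $C_z(a):=\Lambda^{-1}(a+z+[0,1)^N)$ for $a\in[0,1]^N$.
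For a polyhedral chain $S$ of positive dimension set
$$
D_z(S,a):=\partial(S\res C_z(a))-(\partial S)\res C_z(a).
$$
Then there is a constant $c=c(k,\Lambda)$ such that, for all
$S\in\pol_{k+1}(E;G)$ and $P\in\pol_k(E;G)$, $k\geq0$,
$$
\int_{[0,1]^N}\mass(D_z(S,a))\,da\leq c\,\mass(S),\qquad
\int^*_{[0,1]^N}\fl(P\res C_z(a))\,da\leq c\,\fl(P).
$$
\end{lemma}

\noindent{\sc Proof.} Let $\tau$ be a $(k+1)$-simplex. For a.e.\ $a$, no
vertex of $\tau$ lies on the $2N$ level sets $\{\ell_i=a_i+z_i\}$ and
$\{\ell_i=a_i+z_i+1\}$. In that case $D_z([\tau],a)$ is the sum of those
facets of the polytope $\tau\cap\overline{C_z(a)}$ which lie on these level
sets. Since
$$
\int_{\R}\vol(\tau\cap\{\ell_i=s\})\,ds\leq c_k\|\ell_i\|\vol(\tau),
$$
where the volume on the left is $k$-dimensional, the first inequality
follows by summing over the simplices of $S$.

If $P=R+\partial S$, then
$$
P\res C_z(a)=R\res C_z(a)-D_z(S,a)+\partial(S\res C_z(a)).
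$$
Hence $\fl(P\res C_z(a))\leq\mass(R)+\mass(D_z(S,a))+\mass(S)$. We integrate
in $a$ and take the infimum over $R$ and $S$. \qed

\end{document}
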